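# A short proof of the classification of bounded highest weight $\mathfrak q(n)$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorelik and Grantcharov classified the simple highest weight $\mathfrak q(n)$-modules with bounded weight multiplicities by analysing the orbits of their star action. We give a short proof of the full classification. It rests on an explicit description that is the same for integral and nonintegral weights: a weight is bounded exactly when it becomes dominant after one coordinate is deleted, or fails to do so only through one of three patterns of three consecutive coordinates.

## 1. Introduction

We work over $\mathbb C$, with $n\ge2$. Weights are vectors $\lambda\in\mathbb C^n$, the simple roots are $\alpha_k=\varepsilon_k-\varepsilon_{k+1}$, and $\mu\le\lambda$ means $\lambda-\mu\in\sum_k\mathbb Z_{\ge0}\alpha_k$. Let $L(\lambda)$ be the simple $\mathfrak q(n)$-module of highest weight $\lambda$, which is unique up to parity. A weight module is *bounded* if the dimensions of its weight spaces are bounded. The weight $\lambda$ is *bounded* if $L(\lambda)$ is.

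Write $a\equiv b$ if $a-b\in\mathbb Z$. Write $a\succ b$ if $a-b\in\mathbb Z_{>0}$ or $a=b=0$; this relation is transitive. Put
$$A(\lambda)=\{k:\ 1\le k<n,\ \lambda_k\not\succ\lambda_{k+1}\}.$$
Call $\lambda$ *integral* if $\lambda_1\equiv\dots\equiv\lambda_n$, and *dominant* if $A(\lambda)=\emptyset$.

The *star action* $s_k*\lambda$ of [GG1] replaces $(\lambda_k,\lambda_{k+1})=(a,b)$ by
$$(b,a)\ \text{ if } a+b\ne0,\qquad (b-1,a+1)\ \text{ if } a+b=0 .$$
It is an involution, and $k\notin A(\lambda)$ if and only if $s_k*\lambda<\lambda$. For integral $\lambda$, we have $k\in A(\lambda)$ if and only if $s_k*\lambda\ge\lambda$.

### The known result

A weight $\lambda$ is *maximal* if $s_k*\lambda>\lambda$ for no $k$. An *increasing string* is a chain $\mu^0<\dots<\mu^s$ in which each step is some $s_k*$ and $\mu^s$ is maximal. For $1\le i,k<n$ put $\lambda^{i,k}=s_i*\cdots*s_k*\lambda$, where the indices run consecutively, upwards or downwards, from $i$ to $k$. A weight $\mu$ has *type* $i$ if the even root vector $e_{pq}$ acts injectively on $L(\mu)$ for $q\le i<p$, and locally nilpotently otherwise. Put $f_k=e_{k+1,k}$.

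**Theorem A** (Gorelik–Grantcharov [GG1, Theorems 5.1, 5.4, 5.11.2]).

1. *An integral weight $\mu$ is bounded if and only if there is exactly one increasing string $\mu=\mu^0<\dots<\mu^s$, and the set $\{i:s_i*\mu^j=\mu^j\}$ is empty for $j<s$ and has at most one element for $j=s$.*

2. *The bounded integral weights are the following, without repetition.*
   - *For each dominant $\lambda$: the weight $\lambda$ and all $\lambda^{i,k}$, except those with $i<k$ and $\lambda_{k-1}=\lambda_k=\lambda_{k+1}=0$, and those with $i>k$ and $\lambda_k=\lambda_{k+1}=\lambda_{k+2}=0$.*
   - *For each maximal integral $\lambda$ fixed by exactly one $s_k*$ (the singular case): the weights $\lambda^{i,k}$, $1\le i<n$.*

   *Each listed $\lambda^{i,k}$ has type $i$. A dominant $\lambda$ with $z$ zero coordinates contributes $n-1$ weights of each type if $z\le2$, and $n-z+1$ if $z\ge3$. A singular $\lambda$ contributes one of each type.*

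3. *The bounded nonintegral weights are the weights $\mu=s_r*\cdots*s_1*\lambda$ with $0\le r<n$, where $\lambda$ is nonintegral and $A(\lambda)=\{1\}$. (For $r=0$ this means $\mu=\lambda$.) The element $f_j$ is injective on $L(\mu)$ if and only if $j\in\{r,r+1\}$.*

This is the analogue of Mathieu's theorem for $\mathfrak{gl}_n$ [M]. The proof in [GG1] is the only one I know. Coulembier and Mazorchuk [CM] later related the star action to twisting functors and primitive ideals. Later work on bounded highest weight modules [GG2] and on Gelfand–Kirillov dimension [J] treats the basic classical superalgebras, which do not include $\mathfrak q(n)$.

### What is new

Call $\lambda$ *thin* if either $|A(\lambda)|\le1$, or $A(\lambda)=\{k-1,k\}$ with $\lambda_{k-1}\equiv\lambda_{k+1}\not\equiv\lambda_k$.

**Theorem B.** *For any $\lambda\in\mathbb C^n$ the following are equivalent.*

(a) *$\lambda$ is bounded.*

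(b) *$\lambda$ is thin, and so is $s_k*\lambda$ for every $k\in A(\lambda)$.*

(c) *There is $k\in\{1,\dots,n\}$ such that $\lambda_1\succ\dots\succ\lambda_{k-1}$, $\ \lambda_{k+1}\succ\dots\succ\lambda_n$, and one of the following holds:*

- (I) *$k=1$, or $k=n$, or $\lambda_{k-1}\succ\lambda_{k+1}$; that is, deleting $\lambda_k$ leaves a dominant weight;*
- (II) *$(\lambda_{k-1},\lambda_k,\lambda_{k+1})=(a,-a,a)$ for some $a$;*
- (III) *$(\lambda_{k-1},\lambda_k,\lambda_{k+1})$ is $(0,-1,1)$ or $(-1,1,0)$.*

We prove Theorem B and read off Theorem A from it. There are two simplifications.

First, [GG1] proves boundedness by moving each weight along its orbit until parabolic induction applies. This takes two inductive lemmas, separate arguments for regular, singular and nonintegral weights, and a $\mathfrak q(3)$-module computation for the weights that cannot be moved. We instead write down one bounded module (Proposition 4). It gives (I) and (III) directly, and (II) follows in a few lines.

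Second, the analysis of strings reduces to a two-line observation about three coordinates (Lemma 3).

Lemmas 1 and 2 come from [GG1, §§2.4, 3.4.2, 4.7], and we prove them in full. The proof of Lemma 2 is theirs, condensed. Beyond PBW and basic highest weight theory, we quote only two textbook facts about $\mathfrak{gl}_n$:

- Modules in category $\mathcal O$ have finite length [H, §1.11].
- The $\mathfrak{gl}_3$ Verma module of highest weight $(a,b,c)$ is simple if none of $a-b$, $b-c$, $a-c+1$ lies in $\mathbb Z_{\ge0}$ [H, Theorem 4.8].

## 2. Conventions

The superalgebra $\mathfrak g=\mathfrak q(n)$ has even basis vectors $e_{ij}$, which span $\mathfrak{gl}_n$, and odd basis vectors $E_{ij}$, with
$$[e_{ij},E_{kl}]=\delta_{jk}E_{il}-\delta_{li}E_{kj},\qquad [E_{ij},E_{kl}]=\delta_{jk}e_{il}+\delta_{li}e_{kj}.$$
The subalgebra $\mathfrak n^+$ is generated by the $e_{i,i+1}$ and $E_{i,i+1}$. A nonzero homogeneous weight vector killed by $\mathfrak n^+$ is *primitive*. All primitive vectors of $L(\lambda)$ have weight $\lambda$. If some bounded module has a primitive vector of weight $\lambda$, then $L(\lambda)$ is a subquotient, so $\lambda$ is bounded.

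By PBW, $L(\lambda)$ lies in category $\mathcal O$ for $\mathfrak{gl}_n$. Each $e_{ij}$ with $i\ne j$ acts on it injectively or locally nilpotently, because the vectors killed by a power of $e_{ij}$ form a submodule.

**Mirror symmetry.** Put $i'=n+1-i$. The automorphism $e_{ij}\mapsto-e_{j'i'}$, $E_{ij}\mapsto\sqrt{-1}\,E_{j'i'}$ preserves $\mathfrak n^+$. Hence $\lambda\mapsto(-\lambda_n,\dots,-\lambda_1)$ preserves boundedness. This map replaces the index $k$ by $n-k$, both in $A(\lambda)$ and in $s_k*$.

**Twisted localization** [M, §4]. Suppose $y=e_{ij}$, $i\ne j$, is injective on a weight module $M$, and let $c\in\mathbb C$. The module $y^cM[y^{-1}]$ is the increasing union of copies $y^tM$ of $M$, for $t\in c+\mathbb Z$, glued by $y^{t+1}x=y^t(yx)$. An element $g\in\mathfrak g$ acts by
$$g\,y^tx=y^t(gx)+t\,y^{t-1}\big([g,y]x\big)+\tbinom t2\,y^{t-2}\big([[g,y],y]x\big).\tag{1}$$
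For integers $t\ge0$ this identity holds in every module, since $(\operatorname{ad}y)^3=0$ on $\mathfrak g$. The module axioms are polynomial identities in $t$, so they hold for all $t$. Each weight space of $y^cM[y^{-1}]$ is an increasing union of copies of weight spaces of $M$. Thus $y^cM[y^{-1}]$ is bounded if $M$ is. For $c=0$ we write $M[y^{-1}]$; this module contains $M$.

## 3. Three lemmas

**Lemma 1.** (i) *$f_k$ is injective on $L(\lambda)$ if and only if $k\in A(\lambda)$.*

(ii) *If $\lambda$ is bounded and $k\in A(\lambda)$, then $s_k*\lambda$ is bounded.*

*Proof.* Put $e=e_{k,k+1}$, $E=E_{k,k+1}$, $f=f_k$, $F=E_{k+1,k}$ and $K=E_{kk}-E_{k+1,k+1}$. Then
$$[e,F]=[E,f]=K,\quad [K,f]=-2F,\quad [E,F]=K^2=e_{kk}+e_{k+1,k+1},$$
and $[K,F]=[f,F]=F^2=0$. If $[e,f]x=px$, then (1) gives
$$\begin{aligned}ef^tx&=f^tex+t(p+1-t)f^{t-1}x,\\ Ef^tx&=f^tEx+tf^{t-1}Kx-t(t-1)f^{t-2}Fx.\end{aligned}\tag{2}$$
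The generators of $\mathfrak n^+$ other than $e,E$ supercommute with $f$ and $F$, so they kill all the vectors below.

Let $L=L(\lambda)$, $m=\lambda_k-\lambda_{k+1}$ and $\sigma=\lambda_k+\lambda_{k+1}$. Choose a primitive $v\in L$. If $\sigma=0$, then $K^2v=0$, so we may choose $v$ with $Kv=0$. In that case $eFv=EFv=0$, and hence $Fv=0$. Put
$$u=f^{m+1}v,\qquad w=f^mKv-mf^{m-1}Fv .$$
These vectors make sense in $L$ if $m\in\mathbb Z_{\ge0}$, and in $f^mL[f^{-1}]$ if $f$ is injective. Note that $w=0$ if $\sigma=0$. Applying (2) to $x=v,\ Kv,\ Fv$ gives
$$\begin{aligned}eu&=0,\qquad Eu=(m+1)w,\qquad ew=mf^{m-1}Kv-mf^{m-1}Kv=0,\\ Ew&=mf^{m-1}(K^2-EF)v-m(m-1)f^{m-2}(FK+KF)v=0.\end{aligned}$$
So $\mathfrak n^+$ kills $w$, and it kills $u$ whenever $w=0$.

(i) Let $k\notin A(\lambda)$, so that $u,w\in L$. Either $\sigma=0$, or $m>0$ and $w$ has weight below $\lambda$. In both cases $w=0$. Hence $u=0$, and $f$ is not injective.

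Conversely, if $f$ is locally nilpotent, then $\mathfrak{sl}_2$-theory gives $m\in\mathbb Z_{\ge0}$ and $u=0$. If $m=0$, then $Kv=Efv=0$, so $\sigma=0$. Thus $\lambda_k\succ\lambda_{k+1}$.

(ii) We work in the bounded module $f^mL[f^{-1}]$. If $\sigma=0$, then $u$ is primitive of weight $\lambda-(m+1)\alpha_k=s_k*\lambda$. If $\sigma\ne0$, then
$$E(fKv-mFv)=(1-m)\sigma v\ne0,$$
because $k\in A(\lambda)$ forces $m\ne1$. So $w=f^{m-1}(fKv-mFv)$ is nonzero, and it is primitive of weight $\lambda-m\alpha_k=s_k*\lambda$. ∎

By (i), all $f_k$ are locally nilpotent on $L(\lambda)$ when $\lambda$ is dominant. So $L(\lambda)$ is then finite-dimensional, as first shown by Penkov [P].

**Lemma 2.** *A bounded weight is thin.*

*Proof.* Let $\lambda$ be bounded. Take a simple $\mathfrak{gl}_n$-submodule of $L(\lambda)$, with highest vector $v$ of weight $\mu\in\lambda+\mathbb Z^n$. Let $i<j$ lie in $A(\lambda)$. Since $f_i$ and $f_j$ are injective, neither $\mu_i-\mu_{i+1}$ nor $\mu_j-\mu_{j+1}$ lies in $\mathbb Z_{\ge0}$. Consider the copy of $\mathfrak{gl}_3$ on the indices $i,j,j+1$. Its Verma modules are unbounded, so no weight vector of $L(\lambda)$ generates one.

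If $j>i+1$, then for every integer $t\ge0$ the nonzero vector $f_i^tv$ is $\mathfrak{gl}_3$-highest, of weight $(\mu_i-t,\mu_j,\mu_{j+1})$. For large $t$ the Verma module of this weight is simple, a contradiction. So $j=i+1$, which also shows $|A(\lambda)|\le2$.

The same argument applied to $v$ gives $\mu_i-\mu_{i+2}+1\in\mathbb Z_{\ge0}$. If $\mu_i-\mu_{i+1}$ and $\mu_{i+1}-\mu_{i+2}$ were integers, both would be at most $-1$, contradicting this. Hence $\lambda_i\equiv\lambda_{i+2}\not\equiv\lambda_{i+1}$. ∎

**Lemma 3.** *Let $1<k<n$ and $(a,b,c)=(\lambda_{k-1},\lambda_k,\lambda_{k+1})$. Then*
$$\begin{aligned}k-1\notin A(s_k*\lambda)&\iff a\succ c,\ \text{ or }\ a=-b=c,\ \text{ or }\ (a,b,c)=(0,-1,1);\\ k\notin A(s_{k-1}*\lambda)&\iff a\succ c,\ \text{ or }\ a=-b=c,\ \text{ or }\ (a,b,c)=(-1,1,0).\end{aligned}$$

*Proof.* The first left-hand side says $a\succ c$ if $b\ne-c$, and $a\succ c-1$ if $b=-c$. Now $a\succ c-1$ means that $a\succ c$, or $a=c$, or $(a,c)=(0,1)$. The second line is the mirror image of the first. ∎

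## 4. Proof of Theorem B

The construction below twists a parabolic Verma module by the operation $M\mapsto M[y^{-1}]/M$, which underlies Arkhipov's twisting functors (see [AL, CM]). It is effective for $\mathfrak q(n)$ because each even root vector $y$ has an odd partner $\eta$ of the same weight, so that $y^{-1}\eta$ has weight zero. A vector of this kind appears in an example in [GG1, §2.5.1].

**Proposition 4.** *Suppose that deleting $\lambda_k$ from $\lambda$ leaves a dominant weight. Then there is a bounded module $N$ with a primitive vector of weight $\lambda$. If $k<n$, then $f_k$ is injective on $N$.*

*Proof.* For $i\ne k$ put $y_i=e_{ik}$ and $\eta_i=E_{ik}$. These elements supercommute. The remaining basis vectors span a parabolic subalgebra $\mathfrak p$ with Levi quotient $\mathfrak q(n-1)\oplus\mathfrak q(1)$. Let $V$ be the $\mathfrak p$-module
$$L(\lambda_1,\dots,\lambda_{k-1},\lambda_{k+1},\dots,\lambda_n)\otimes L(\lambda_k).$$
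It is finite-dimensional, it has $\lambda$ as a weight, and all its weights are $\le\lambda$.

Start with $M=U(\mathfrak g)\otimes_{U(\mathfrak p)}V=\mathbb C[y]\otimes\Lambda[\eta]\otimes V$. For $i=1,\dots,k-1$ in turn, replace $M$ by $M[y_i^{-1}]/M$. The resulting module $N$ has the basis
$$\prod_{i\ne k}y_i^{p_i}\eta_i^{q_i}\otimes x,\qquad q_i\in\{0,1\},\qquad p_i<0\ \ (i<k),\qquad p_i\ge0\ \ (i>k),$$
where the $p_i$ are integers and $x$ runs over a homogeneous weight basis of $V$. Such a vector has weight
$$\operatorname{wt}(x)+\sum_{i\ne k}(p_i+q_i)(\varepsilon_i-\varepsilon_k).$$
Given $x$ and the $q_i$, the weight determines the $p_i$. So all weight multiplicities are at most $2^{n-1}\dim V$.

Every term of the sum is $\le0$, so every weight of $N$ is $\le\lambda$. If $x$ has weight $\lambda$, then $\prod_{i<k}y_i^{-1}\eta_i\otimes x$ has weight $\lambda$, and is therefore primitive. Finally, $f_k=y_{k+1}$ acts by raising $p_{k+1}$, so it is injective. ∎

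**(a) ⇒ (b).** Combine Lemma 1(ii) and Lemma 2.

**(b) ⇒ (c).** The two chains of inequalities in (c) say that $A(\lambda)\subseteq\{k-1,k\}$. If $A(\lambda)$ is contained in $\{1\}$ or in $\{n-1\}$, then (I) holds with $k=1$ or $k=n$. Two cases remain.

Suppose $A(\lambda)=\{j\}$ with $1<j<n-1$. Since $s_j*\lambda$ is thin, $A(s_j*\lambda)$ omits $j-1$ or $j+1$. Lemma 3 gives (c) with $k=j$ or $k=j+1$ respectively.

Suppose $A(\lambda)=\{k-1,k\}$. Then $\mu=s_k*\lambda$ satisfies $\mu_{k-1}\equiv\mu_k\not\equiv\mu_{k+1}$. Since $\mu$ is thin and $k\in A(\mu)$, we get $k-1\notin A(\mu)$. Again Lemma 3 gives (c).

**(c) ⇒ (a).** Case (I) is Proposition 4.

In case (III), by mirror symmetry we may take the triple to be $(0,-1,1)$. Then $\nu=\lambda+\alpha_k$ has the triple $(0,0,0)$. It is dominant, because $1\succ x$ implies $0\succ x$. Take the module $N$ of Proposition 4 for $\nu$ and $k$, and use the notation $e,E,f,K$ of Lemma 1. Since $K^2=0$ on the $\nu$-weight space, there is a primitive $v$ of weight $\nu$ with $Kv=0$. Then $fv\ne0$, $efv=0$ and $Efv=Kv=0$. So $fv$ is primitive of weight $\lambda$.

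In case (II), the value $a=0$ falls under (I). By mirror symmetry we may therefore assume $a\ne0$ and $\operatorname{Re}a\ge0$. We use induction on $k$. Consider
$$\mu=s_{k-1}*\lambda=(\dots,\lambda_{k-2},\,-a-1,\,a+1,\,a,\dots).$$
If $k=2$ or $\lambda_{k-2}\succ a+1$, then $\mu$ satisfies (I) at position $k-1$. Otherwise $\lambda_{k-2}=a+1$, and $\mu$ satisfies (II) at position $k-1$ with parameter $a+1$. In either case $\mu$ is bounded. Since $k-1\in A(\mu)$, Lemma 1(ii) shows that $\lambda=s_{k-1}*\mu$ is bounded. ∎

## 5. Proof of Theorem A

An integral weight $\mu$ is thin exactly when $|A(\mu)|\le1$.

**Part 1.** An increasing step either swaps two coordinates, or replaces $(-a,a)$ with $a\ge1$ by $(a-1,1-a)$. Increasing chains from $\mu$ therefore stay in the finite set of $\nu\in\mu+\mathbb Z^n$ with $\max_i|\nu_i|\le\max_i|\mu_i|$. So every such chain extends to an increasing string.

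The condition in part 1 thus says precisely that some increasing string from $\mu$ consists of thin weights. If $\mu$ is bounded, this holds by Lemmas 1 and 2. Conversely, it implies (b), since for $k\in A(\mu)$ the weight $s_k*\mu$ is $\mu^0$ or $\mu^1$.

**Part 2.** By part 1, the bounded integral weights are those reached from a thin maximal integral weight $\lambda$ by descending through thin weights, and each is reached in exactly one way. Such a $\lambda$ is dominant or is fixed by exactly one $s_k*$. In the second case, regard $s_k*$ as an idle first step of the descent.

Let $\nu$ be a weight reached in this way, and let $i\notin A(\nu)$. The step from $\nu$ to $s_i*\nu$ lowers $\nu_i$ and raises $\nu_{i+1}$, so
$$\{i\}\subseteq A(s_i*\nu)\subseteq A(\nu)\cup\{i\}.$$
Hence every step from a dominant weight is allowed.

Otherwise $A(\nu)=\{j\}$, where $j$ is the index of the previous step, and the new step is allowed exactly when $j\notin A(s_i*\nu)$. This requires $i=j\pm1$. By Lemma 3 it is then equivalent to
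$$i\notin A(s_j*\nu),\tag{3}$$
with one exception. The step is forbidden if the three coordinates of $\nu$ involved in $s_i,s_j$ are $(0,-1,1)$ for $i=j-1$, or $(-1,1,0)$ for $i=j+1$.

Now $s_j*\nu$ is the weight preceding $\nu$. So (3) says that $i$ differs from the index used just before $j$, if there is one. The exception occurs exactly when $s_j*\nu$ is dominant and vanishes at those three positions.

The indices of a descent therefore run consecutively in one direction. The only further restriction is that the first two steps from a dominant $\lambda$ must not lie within three zero coordinates. This is the stated list.

For the count, note that the zeros of a dominant $\lambda$ are consecutive. So there are $\max(z-2,0)$ positions $p$ with $\lambda_{p-1}=\lambda_p=\lambda_{p+1}=0$. For fixed $i$, each such $p$ excludes a different one of the $n-1$ values of $k$: it excludes $k=p$ if $p>i$, and $k=p-1$ if $p\le i$.

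Finally, a listed weight $\mu=\lambda^{i,k}$ has $A(\mu)=\{i\}$. By Lemma 1(i), $L(\mu)$ is integrable over $\mathfrak{sl}_i\oplus\mathfrak{sl}_{n-i}$. The set of roots whose even root vectors act injectively is therefore stable under $S_i\times S_{n-i}$. It contains $-\alpha_i$ and no positive root. So it equals $\{\varepsilon_p-\varepsilon_q:q\le i<p\}$, and $\mu$ has type $i$.

**Part 3.** Let $X_r$ be the set of nonintegral weights whose coordinates, apart from the $(r+1)$-st, are all congruent. By (c), every bounded nonintegral weight lies in some $X_r$ with $0\le r<n$.

For $r\ge1$, the involution $s_r*$ exchanges $X_{r-1}$ and $X_r$. By Lemma 1(ii) it preserves boundedness in both directions. A weight $\lambda\in X_0$ is bounded if and only if $A(\lambda)=\{1\}$: this is necessary by thinness and sufficient by (I). This gives the list.

A thin $\mu\in X_r$ has $A(\mu)=\{r,r+1\}\cap\{1,\dots,n-1\}$, so Lemma 1(i) gives the last assertion. ∎

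**Remark.** Two slips in the arXiv text of [GG1] matter when comparing statements.

- For $r=1$ and $n\ge3$, Theorem 5.11.2(ii) omits the index $2$. Corollary 5.12 there includes it, as we do.
- Section 5.15 asserts that $(a,-a,a-1)$ is unbounded for $2a\notin\mathbb Z$, which would contradict (I). This comes from a sign error. In fact $s_1*(a,-a,a-1)=(-a-1,a+1,a-1)$, so the weight is bounded by Theorem A(3). The other two examples in that section, $(1,-1,1,-1)$ and $(a,-a,a)$, are instances of (II).
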